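# Characters of the quantum affine superalgebra $U_q(\widehat{\mathfrak{sl}}(M+1|N+1))$ at roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A formula of Kazhdan–Lusztig type is proved for the characters of the irreducible highest weight modules of $U_q(\widehat{\mathfrak{sl}}(M+1|N+1))$, $M\ne N$, at every root of unity $q\neq\pm1$. It holds for all rational highest weights, with no condition on the level and no assumption of integrability or typicality. The multiplicities in the Jantzen filtrations of the Verma modules are also determined.

## 1. Introduction

Highest weight modules and their characters are basic data in the algebraic approach to solvable lattice models. For $U_q(\widehat{\mathfrak{sl}}(M+1|N+1))$, Kimura, Shiraishi and Uchiyama [KSU] constructed level-one modules from free bosons and conjectured the level-one irreducible characters of $U_q(\widehat{\mathfrak{sl}}(2|1))$. At $q=1$, formulas have since been obtained at level one [KW], for large classes of integrable modules [GK], and for generic critical weights [G]. For the finite-dimensional $\mathfrak{gl}(m|n)$ there is a complete answer [CLW].

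At roots of unity, the corresponding problem in finite type is the subject of Lusztig's character formula (see [AJS]). Quantum supergroups of finite type have recently been studied geometrically in [TY]. In affine type, [BK, CP] treat finite-dimensional modules, and [Mu, HP] construct $R$-polynomials for Kac–Moody affine Hecke algebras. We know of no published general character formula for a quantum affine superalgebra at a root of unity.

The purpose of this article is to prove such a formula for the algebra of [KSU]. The main difficulty comes from the imaginary roots. If the level $c$ is rational, then $q^{2(c+M-N)}$ is a root of unity, so every level behaves like the critical one. We show that the contribution of the imaginary roots is given by the relative position of two explicit lattices of polynomials.

We use the configuration space sheaves of [BFS, KS], the comparison of Jantzen and weight filtrations in [BB], and Deligne's exact functor on the multiplicative group (see [Ka]). Our ordered product over walls is modelled on [Dy] and [OS]. Equation (2.2) below is a form of the equation of [ABRR], and the subalgebras of Subsection 3.2 are slope subalgebras in the spirit of [Ne].

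The rest of this section fixes notation and states the formula. Section 2 reduces it to the structure of Verma modules at generic points of the walls. That structure is found in Section 3. Section 4 computes the imaginary wall and completes the proof.

### 1.1 The algebra and its Verma modules

Let $M\neq N$ be nonnegative integers and put $n=M+N+2$. Let $(\nu_j)_{j\in\mathbb Z}$ be $n$-periodic, with $\nu_j=1$ for $1\le j\le M+1$ and $\nu_j=-1$ for $M+1<j\le n$. Let $\varepsilon_j$ satisfy $\varepsilon_{j+n}=\varepsilon_j-\delta$. Put $(\varepsilon_i,\varepsilon_j)=\nu_i$ if $i\equiv j \pmod n$, and $0$ otherwise. The vector $\varepsilon_j$ is odd if $\nu_j=-1$.

The simple roots $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$, $i\in\mathbb Z/n$, span the root lattice $Q\supset Q_+$. The positive real roots are the $\varepsilon_a-\varepsilon_b$ with $a<b$ and $a\not\equiv b$. Put $\chi(\beta,\gamma)=(-1)^{|\beta||\gamma|}q^{(\beta,\gamma)}$.

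Let $q=e^{\pi\sqrt{-1}\,\hbar}$ with $\hbar\in\mathbb Q\setminus\mathbb Z$, and let $\ell\ge2$ be the order of $q^2$. The algebra is the one generated by $e_i,f_i,t_i^{\pm1}$ with the relations of [KSU, Y]; no divided powers are adjoined. A weight $\mu$ is *rational* if all $(\mu,\alpha_i)$ are rational. Let $V(\mu)$ be the irreducible weight module with highest weight $\mu$.

The free algebra on the $f_i$ has a coproduct $r$ with $r(f_i)=f_i\otimes1+1\otimes f_i$, where the product on the tensor square is twisted by $\chi$. It has a symmetric form with $(f_i,f_j)=\delta_{ij}$ and $(y,y'y'')=(r(y),y'\otimes y'')$. Let $B$ be the quotient by the radical of this form, and $B_+$ its augmentation ideal. Then $V(\mu)$ is the irreducible quotient of the Verma module $\Delta(\mu)=B\,v_\mu$. In such a module, *degree* $\beta$ means weight $\mu-\beta$.

With $2(\rho,\alpha_i)=(\alpha_i,\alpha_i)$, put
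$$x_\mu(\gamma)=q^{2(\mu+\rho,\gamma)},\qquad 
m_k=\begin{cases}0&\text{if }\ell\mid k,\\ n-2&\text{if }\ell\nmid k,\ \ell\mid k(M-N),\\ n-1&\text{otherwise.}\end{cases}$$

### 1.2 The character formula

Fix a rational weight $\lambda$ and any $\beta_0\ge\delta$. All matrices below are indexed by $\Pi=\{\lambda-\gamma: 0\le\gamma\le\beta_0\}$. The root of unity $p=x_\mu(\delta)$ does not depend on $\mu\in\Pi$. Let $g$ be its order.

Choose a linear map $\theta:Q\to\mathbb Z$ with $\theta(\delta)=0$ and $\theta(\alpha_i)<0$ for $1\le i<n$. Choose it so that the *slope* $\sigma(\gamma)=\theta(\gamma)/\operatorname{ht}\gamma$ separates non-proportional elements $0<\gamma\le\beta_0$.

**Real roots.** For a positive real root $\gamma$, draw an arrow $\mu\to\mu-m\gamma$ in the following two cases:

- $(\gamma,\gamma)=0$, $m=1$ and $x_\mu(\gamma)=1$;
- $(\gamma,\gamma)\ne0$, $0<m<\ell$ and $x_\mu(\gamma)=q^{m(\gamma,\gamma)}$.

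Let $s_\gamma$ be the $0/1$ matrix of these arrows, and $s_\delta$ that of $\mu\mapsto\mu-\delta$. Put
$$\Xi=\sum_{\gamma\ \mathrm{real}}\frac{s_\gamma}{1+s_\gamma}+\sum_{k>0,\ p^k=1}\frac{m_k\,s_\delta^k}{1-s_\delta^k}.$$
For an arrow $\mu\to\mu'$ put
$$b(\mu,\mu')=\sum_{\mu>\mu''>\mu'}\operatorname{sgn}\bigl(\sigma(\mu-\mu'')-\sigma(\mu''-\mu')\bigr)\,\Xi_{\mu\mu''}\,\Xi_{\mu''\mu'}.\tag{1.1}$$
Let $\tilde s_\gamma$ be obtained from $s_\gamma$ by giving each arrow the entry $v^{b(\mu,\mu')}$. Define
$$R_\gamma=(1+v\tilde s_\gamma)(1+v^{-1}\tilde s_\gamma)^{-1}.\tag{1.2}$$

**Imaginary roots.** Let $\mathbb K=\mathbb C((t))$. The *exponents* of a pair of $\mathbb C[[t]]$-lattices $(G^+,G^-)$ in a $\mathbb K$-space are the integers $a_i$ such that $G^-$ has a basis $(y_i)$ for which $(t^{a_i}y_i)$ is a basis of $G^+$.

For $\mu\in\Pi$ and $p^k=1$, define polynomials in $w$ by
$$X_j=x_\mu(\varepsilon_j-\varepsilon_1)^g\,e^{t\theta(\varepsilon_j-\varepsilon_1)},\qquad A_j^\pm=1-q^{\pm k\nu_j}\,w/X_j\qquad(1\le j\le n),$$
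$$P_j^\pm=\prod_{i<j}A_i^\mp\prod_{i>j}A_i^\pm,\qquad P_0=q^{2k(M-N)}\prod_iA_i^--\prod_iA_i^+ .\tag{1.3}$$
If $\ell\nmid k$, let $\mathcal P_k$ be the space of polynomials over $\mathbb K$ of degree less than $n$ with zero constant term, taken modulo $P_0$ when $P_0(0)=0$. If $\ell\mid k$, let $\mathcal P_k=0$. Thus $\dim\mathcal P_k=m_k$.

Let $\mathcal P_k^\pm$ be the lattice spanned by the differences $P_j^\pm-P_{j+1}^\pm$. Let $a_{k,1},\dots,a_{k,m_k}$ be the exponents of $(\mathcal P_k^+,\mathcal P_k^-)$. Define the row $\mu$ of a matrix $R_\delta$ by
$$\sum_{j\ge0}(R_\delta)_{\mu,\mu-j\delta}\,z^j=\prod_{k>0,\ p^k=1}\ \prod_{i=1}^{m_k}\frac{1-v^{a_{k,i}-1}z^k}{1-v^{a_{k,i}+1}z^k},\tag{1.4}$$
its other entries being zero.

Finally, let $R(v)$ be the product of $R_\delta$ and all the $R_\gamma$, with slopes increasing from left to right.

**Theorem 1.1.** *(i) We have*
$$\operatorname{ch}\Delta(\mu)=e^\mu\prod_{\gamma\ \mathrm{even\ real}}\frac{1-e^{-\ell\gamma}}{1-e^{-\gamma}}\ \prod_{\gamma\ \mathrm{odd}}(1+e^{-\gamma})\ \prod_{k\ge1}(1-e^{-k\delta})^{-m_k}.$$

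*(ii) There is a unique unitriangular matrix $D(v)$ with off-diagonal entries in $v\mathbb Z[v]$ such that*
$$D(v)=R(v)\,D(v^{-1}).$$
*The coefficient of $v^d$ in $D_{\mu\mu'}$ is the multiplicity of $V(\mu')$ in the $d$-th Jantzen layer of $\Delta(\mu)$. In particular, in all weights of $\Pi$,*
$$\operatorname{ch}V(\lambda)=\sum_{\mu\in\Pi}\bigl(D(1)^{-1}\bigr)_{\lambda\mu}\operatorname{ch}\Delta(\mu).$$

The Jantzen filtration is the one for the deformation $x_\mu(\gamma)e^{u\operatorname{ht}\gamma}$.

*Remark.* Rationality of $\lambda$ is used only to apply the theory of mixed Hodge modules, and we make no claim for other weights. For integral $\lambda$, taking $\ell$ large relative to $\lambda$ and $\beta_0$ gives the characters over $\mathbb Q(q)$.

## 2. Wall crossing

Unless stated otherwise, graded objects are considered only in degrees at most $\beta_0$.

### 2.1 Deformed Verma modules

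Let $r_i(y)$ and ${}_ir(y)$ be the coefficients of $\cdot\otimes f_i$ and $f_i\otimes\cdot$ in $r(y)$. Put $x=x_\mu$ and $\kappa(\gamma)=x(\gamma)q^{-(\gamma,\gamma)}$. Up to a nonzero scalar, $e_i$ acts in degree $\beta$ by
$$E_i=r_i-\kappa(\alpha_i)\,\chi(\beta-\alpha_i,\alpha_i)^{-1}\,{}_ir .\tag{2.1}$$
This defines a Verma module $\Delta$ for any character $x$ of $Q$ with values in a commutative ring. It carries the symmetric Shapovalov form, given by $\langle1,1\rangle=1$ and $\langle y,f_iy'\rangle=\langle E_iy,y'\rangle$. Over a field, the Casimir operator shows that a composition factor starting in degree $\gamma$ requires $\kappa(\gamma)=1$.

Suppose that $1-\kappa(\gamma)$ is invertible for $\gamma>0$. Write $r(y)=\sum y_{(1)}\otimes y_{(2)}$, with $\gamma=\deg y_{(1)}$ and $\eta=\deg y_{(2)}$. Define $J$ recursively by $J(1)=1$ and
$$J(y)=\sum\kappa(\gamma)\chi(\gamma,\eta)^{-1}\,y_{(2)}J(y_{(1)}).\tag{2.2}$$
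Let $\omega$ be the anti-automorphism of $B$ fixing the $f_i$.

**Lemma 2.1.** *We have $E_iJ=Jr_i$. Hence $\langle Jy,y'\rangle=(\omega y,y')$.*

*Proof.* For $y\in B_\eta$ and $y'\in B_\gamma$,
$$E_i(yy')=yE_i(y')+\chi(\alpha_i,\gamma)\,r_i(y)y'-\kappa(\alpha_i)\chi(\gamma+\eta-\alpha_i,\alpha_i)^{-1}\,{}_ir(y)y'.$$
Apply this to (2.2), and replace $E_iJ$ by $Jr_i$ in the first terms. The second terms sum to $J(r_iy)$. The first and third terms cancel, by coassociativity and the identity $\kappa(\gamma+\alpha_i)=\kappa(\gamma)\kappa(\alpha_i)\chi(\gamma,\alpha_i)^{-2}$.

By induction on the degree, the replacement is justified except when $y_{(1)}=y$. So $(E_iJ-Jr_i)(y)$ equals $\kappa(\deg y)$ times itself, and it vanishes. ∎

We call a primitive vector $0<\gamma_0\le\beta_0$ a *wall*. Fix one, and put
$$\varphi=\operatorname{ht}(\gamma_0)\,\theta-\theta(\gamma_0)\operatorname{ht},\qquad l_\gamma=t\varphi(\gamma)+u\operatorname{ht}\gamma\in S=\mathbb C[[t,u]].$$
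For $\mu\in\Pi$, let $\Delta$ be the Verma module over $S$ with $x(\gamma)=x_\mu(\gamma)e^{l_\gamma}$. Let $\nabla=J\Delta\supset\Delta$ be its dual lattice. Let $\Delta^\pm$ consist of the elements of $\nabla$ that are carried into $\Delta$ by some product of forms $l_\gamma$ with $\pm\varphi(\gamma)<0$.

The ring $S_{(u)}$ is a discrete valuation ring with residue field $\mathbb K$. Let $\operatorname{gr}^d$ be the resulting Jantzen layers of $\Delta_{\mathbb K}$. Put
$$G_d(\mu,\eta)=(\operatorname{gr}^d/B_+\operatorname{gr}^d)_\eta .$$
The images of $\Delta^\pm\cap u^d\nabla$ are lattices $G^\pm_d(\mu,\eta)$ in this space. Define matrices $Z^\pm=Z^\pm(\gamma_0)$ by
$$Z^\pm_{\mu,\mu-\eta}=\sum_{d\ge0}\ \sum_{a}v^{a\pm d},\tag{2.3}$$
where $a$ runs over the exponents of $(G_d^+(\mu,\eta),G_d^-(\mu,\eta))$.

**Proposition 2.2.** *Let $D(v)$ be the matrix of Jantzen multiplicities. Then*
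$$D(v)=\prod_{\gamma_0}Z^+(\gamma_0)Z^-(\gamma_0)^{-1}\cdot D(v^{-1}),$$
*where the product is over all walls in order of increasing slope.*

The rest of this section proves the proposition.

### 2.2 Configuration spaces

For $\beta=\sum\beta_i\alpha_i$ let $X_\beta=\prod_i\operatorname{Sym}^{\beta_i}\mathbb C$. Let $\tau_i$ be the product of the points of colour $i$, and let $j:U_\beta\to X_\beta$ be the open set $\prod\tau_i\ne0$. The configurations with multiplicity $\gamma$ at the origin form *the stratum* $\gamma$, a copy of $U_{\beta-\gamma}$.

On configurations of distinct nonzero points, let $\mathcal L$ be the rank one local system with the following monodromies:

- $\chi(\alpha_i,\alpha_j)^2$ for a full turn of two points of colours $i\ne j$;
- $-\chi(\alpha_i,\alpha_i)$ for a half turn of two points of colour $i$;
- $q^{-2(\mu,\alpha_i)}$ for a point of colour $i$ going around the origin.

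Let $\mathcal I_\beta(\mu)$ be its intersection complex on $U_\beta$.

We use the following results of [BFS, Parts I and II]. Let $\Psi$ be the stalk at $0$ of the vanishing cycles of the sum of all points. It is exact on perverse sheaves smooth along the diagonal stratification.

- $\Psi$ takes the map from the $!$-extension of $\mathcal L$ to its $*$-extension on $X_\beta$ to the Shapovalov form on the free algebra in degree $\beta$.
- The degree zero stalk cohomology at $0$ is the cokernel of a natural map $\Psi'\to\Psi$, with $\Psi'$ exact. On the $!$-extension this map is the sum of the multiplications from bidegrees $(\gamma,\beta-\gamma)$, $\gamma>0$. In these bidegrees, $\Psi'$ takes the above map to the tensor product of $(\,,\,)$ and the Shapovalov form.

These are computations with explicit real cells in the space of ordered configurations. The parity signs only change the action of the symmetric group. The computations are linear in the coefficients, so they also apply to $\mathcal L$ deformed over an $S$-module of finite length. For arbitrary braided vector spaces see [KS].

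Deforming over $S$ twists $\mathcal I$ by powers of the $\tau_i$. We treat the result $\mathcal I_S$ as a pro-object, and exact functors extend to such objects. The sheaf $j_!\mathcal I_S$ is the image of the $!$-extension of $\mathcal L_S$ in the $*$-extension, and $j_*\mathcal I_S$ is its saturation over $S$. We therefore have:

**(C)** *$\Psi$ takes $j_!\mathcal I_S\subset j_*\mathcal I_S$ to $\Delta_\beta\subset\nabla_\beta$, and $j_{!*}\mathcal I_\beta(\mu)$ to $V(\mu)_\beta$. Suppose a module $\mathcal M$ is built from $\Delta\subset\nabla$ by sums, intersections, quotients, and images or preimages under elements of $S$. Then the sheaf built in the same way has degree zero stalk cohomology $(\mathcal M/B_+\mathcal M)_\beta$ at $0$.*

Addition $X_\gamma\times U_{\beta-\gamma}\to X_\beta$ is étale near $\{0\}\times U_{\beta-\gamma}$. The definition of $\mathcal L$ gives the factorization property:

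**(F)** *The pullback of $\mathcal I_\beta(\mu)$ is $\mathcal I_\gamma(\mu)\boxtimes\mathcal I_{\beta-\gamma}(\mu-\gamma)$, up to a rank one local system that is trivial along $\{0\}\times U_{\beta-\gamma}$.*

All constructions below commute with such pullbacks, products and twists. So a question about the stratum $\gamma$ reduces to one about the origin of $X_\gamma$.

Since $\mathcal L$ has finite order, we may use mixed Hodge modules [Sa] with complex coefficients. We normalize every $\mathcal I$ to have weight $0$. The *graded class* $[\mathcal F]$ is the class of $\mathcal F$ in the Grothendieck group of perverse sheaves, with weight $w$ recorded by $v^{-w}$.

We also use the theorem of [BB]. Consider a pure object on the complement of the zero set of a function. Then $\operatorname{Gr}^W_{-d}$ of its $!$-extension is the $d$-th Jantzen layer for the deformation by powers of that function. Up to a Tate twist, this layer is also $\operatorname{Gr}^W_d$ of the $*$-extension.

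On $X_{\beta_0}$, write $\mathcal I(\mu)$ for $\mathcal I_{\beta_0-\gamma}(\mu)$ on the stratum $\gamma=\lambda-\mu$. By (F), the classes $[j_{!*}\mathcal I(\mu)]$ and $[j_!\mathcal I(\mu)]$ are related by a unitriangular matrix. Then (C) and [BB] give, for column vectors indexed by $\Pi$,
$$[j_!\mathcal I]=D(v)\,[j_{!*}\mathcal I],\qquad [j_*\mathcal I]=D(v^{-1})\,[j_{!*}\mathcal I].\tag{2.4}$$

### 2.3 Proof of Proposition 2.2

*Step 1: two exact functors.* Let $\mathcal G$ be a perverse sheaf on $X_\beta\times\mathbb C^\times$, with coordinate $z$ on $\mathbb C^\times$. Extend it by $!$ across $z=0$ and by $*$ across $z=\infty$, and push forward to $X_\beta$. Call the result $T^+\mathcal G$. Define $T^-$ by interchanging $0$ and $\infty$.

The functor $T^+$ is a $*$-direct image along the affine line $z\ne\infty$. It is also a $!$-direct image along the affine line $z\neq0$. By Artin's theorem it is exact, and so is $T^-$.

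Let $\Gamma:U_\beta\to X_\beta\times\mathbb C^\times$ be the graph of $\prod\tau_i^{\varphi(\alpha_i)}$. Take for $\mathcal G$ one of $\Gamma_!\mathcal I$, $\Gamma_*\mathcal I$, or a summand of one of their weight layers. Property (F) holds for these after rescaling $z$ by an invertible function on $U_{\beta-\gamma}$.

On $X_\gamma\times\mathbb C^\times$ these sheaves are monodromic for the action that scales the points with weight $1$ and $z$ with weight $\varphi(\gamma)$. The contraction principle gives the following along the stratum $\gamma$.

- If $\varphi(\gamma)>0$, the stalk of $T^+\mathcal G$ vanishes. Indeed, it is the stalk at $(0,0)$ of a $!$-extension across $z=0$.
- If $\varphi(\gamma)<0$, the costalk of $T^+\mathcal G$ vanishes, by duality.
- If $\varphi(\gamma)=0$, then $T^+$ commutes with stalk and costalk.

Thus $\mathcal F_!=T^+\Gamma_!\mathcal I$ has zero stalks for $\gamma>0$ with $\varphi(\gamma)\ge0$, and zero costalks on the other boundary strata. The sheaf $\mathcal F_*=T^+\Gamma_*\mathcal I$ differs in having zero costalks when $\varphi(\gamma)=0$. For $\mathcal W=T^+\Gamma_{!*}\mathcal I$, the condition when $\varphi(\gamma)=0$ is that stalks lie in perverse degrees $<0$ and costalks in degrees $>0$.

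Each of these three conditions determines an extension across a stratum uniquely [BBD, 1.4]. So $\mathcal F_!=j_!\mathcal I$ for the wall of least slope, and $\mathcal F_*=j_*\mathcal I$ for the wall of greatest slope. Moreover, $\mathcal F_*$ for one wall is $\mathcal F_!$ for the next. By (2.4), it suffices to prove
$$[\mathcal F_!]=Z^+[\mathcal W],\qquad[\mathcal F_*]=Z^-[\mathcal W].\tag{2.5}$$

*Step 2: decomposition.* The pure sheaf $\operatorname{Gr}^W_{-d}\Gamma_!\mathcal I(\mu)$ is semisimple. Let $\mathcal G^d_\eta$ be the sum of its simple summands whose generic point lies over the stratum $\eta$. By (F), its restriction over that stratum is $\mathcal H^d_\eta\boxtimes\mathcal I(\mu-\eta)$. Here $\mathcal H_\eta^d$ is pure of weight $-d$ on $\mathbb C^\times$.

By Step 1 and uniqueness of extensions, $T^+\mathcal G_\eta^d=0$ if $\varphi(\eta)\ne0$. If $\varphi(\eta)=0$, the same argument gives
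$$T^+\mathcal G_\eta^d=T^+\mathcal H^d_\eta\otimes\mathcal W(\mu-\eta).$$
The layers of $\Gamma_*\mathcal I$ are the same, with weights raised by $2d$. So (2.5) reduces to
$$[T^+\mathcal H^d_\eta]=\sum_a v^{a+d},\tag{2.6}$$
with $a$ as in (2.3). We may now work on $X_\eta$.

*Step 3: the lattices.* There are natural maps
$$j_!\mathcal I_S\to T^+\Gamma_!\mathcal I_S\to T^+\Gamma_*\mathcal I_S\to j_*\mathcal I_S$$
between objects flat over $S$. Scaling has monodromy $\kappa(\gamma)^{-1}$ on $X_\gamma$ and fixes the origin. Hence $1-\kappa(\gamma)$ kills the stalk and costalk cohomology there. This element is a unit or a unit times $l_\gamma$. So the three maps are injective.

The cokernel of the first map is killed by a product $l$ of forms $l_\gamma$ with $\varphi(\gamma)<0$. The quotient $j_*\mathcal I_S/T^+\Gamma_!\mathcal I_S$ is killed by a product $l'$ of the other forms. Since $(l',l)$ is a regular sequence, this quotient has no $l$-torsion. Thus $T^+\Gamma_!\mathcal I_S$ corresponds to $\Delta^+$ in the sense of (C).

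In the same way, $j_*\mathcal I_S/T^+\Gamma_*\mathcal I_S$ has no $u$-torsion. By exactness of $T^+$ and [BB], the image of $\Delta^+\cap u^d\nabla$ in $\operatorname{gr}^d$ therefore corresponds to $T^+(\operatorname{Gr}^W_{-d}\Gamma_!\mathcal I\otimes z^t)$. Here $z^t$ is the unipotent local system over $\mathbb C[[t]]$, after a harmless rescaling of $t$.

By Step 1, only the summand supported on $\{0\}\times\mathbb C^\times$ contributes to the degree zero stalk cohomology. So (C) gives $G_d^+$, and by symmetry $G_d^-$:
$$G_d^\pm(\mu,\eta)=T^\pm(\mathcal H\otimes z^t),\qquad \mathcal H=\mathcal H^d_\eta .$$
The inclusions $\Delta\subset\Delta^\pm\subset\nabla$ come from the natural maps from the $!$-direct image along $\mathbb C^\times$ to $T^\pm$, and from $T^\pm$ to the $*$-direct image. The two lattices are therefore compared by those maps.

*Step 4: the curve.* Both $T^\pm$ kill the Kummer summands of $\mathcal H$, so we discard them. Then $\mathcal H$ has cohomology only in degree $0$, with or without compact supports. There is an exact sequence
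$$0\to H^0_c(\mathcal H\otimes z^t)\to H^0(\mathcal H\otimes z^t)\to\psi_0\oplus\psi_\infty\to0 .$$
Here $\psi_0$ has one summand $\mathbb C[t]/t^m$ for each unipotent Jordan block of size $m$ in the monodromy at $0$, and similarly for $\psi_\infty$.

The lattices $G_d^+$ and $G_d^-$ are the kernels of the maps to $\psi_0$ and $\psi_\infty$. Hence the nonzero exponents are $m$ for each block at $0$ and $-m$ for each block at $\infty$.

On the other hand, by [BB] a block at $0$ contributes a line of weight $-d-m$ to $T^+\mathcal H$. A block at $\infty$ contributes a line of weight $-d+m$. What remains is the cohomology of the intermediate extension to $\mathbb P^1$, which is pure of weight $-d$. This proves (2.6). ∎

## 3. Generic points of the walls

### 3.1 The determinant and the real walls

A *generic point* of the wall $\gamma_0$ is a character $x$ with values in a discrete valuation ring $\mathcal O$ that has two properties. First, $x(\gamma_0)-c$ is a uniformizer for some constant $c$. Second, $1-\kappa(\gamma)$ is a unit for $\gamma\notin\mathbb N\gamma_0$. The ring $S_{(u)}$ gives an example.

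At such a point put $\Omega=\nabla_{\mathcal O}/\Delta_{\mathcal O}$. The length of $\Omega_\beta$ is the order of vanishing of the Shapovalov determinant along $x(\gamma_0)=c$. All composition factors start in degrees in $\mathbb N\gamma_0$. Hence
$$\operatorname{ch}\Omega=\xi_{\gamma_0,c}(e^{-\gamma_0})\operatorname{ch}\Delta$$
for a series $\xi_{\gamma_0,c}(z)\in z\mathbb Z[[z]]$ that does not depend on the generic point chosen.

Write $\operatorname{ch}B=\prod_{\gamma_0}F_{\gamma_0}(e^{-\gamma_0})$. Then
$$\sum_c\xi_{\gamma_0,c}(z)=zF'_{\gamma_0}(z)/F_{\gamma_0}(z).\tag{3.1}$$
To see this, note from (2.1) that the determinant in degree $\beta$ has nonzero constant term and highest monomial $x(\beta)^{\dim B_\beta}$. By Lemma 2.1 it is a product of factors $x(\gamma_0)-c$. Comparing degrees gives (3.1).

**Proposition 3.1.** *Let $\gamma_0\ne\delta$. At a generic point, $\Omega=0$ unless $\gamma_0$ is a real root with an arrow $\mu\to\mu'$. In that case $\Omega$ is irreducible with highest weight $\mu'$.*

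*Proof.* We first compute $\xi$ at the generic point of the whole divisor $x(\gamma_0)=c$, in all degrees.

If $\gamma_0\neq\alpha_i$, the rank one Verma module at the node $i$ is irreducible. Its lowest vector is $f_i^{\ell-1}v_\mu$ or $f_iv_\mu$, according to the parity of $i$, and it generates $\Delta_{\mathcal O}$. The Lusztig isomorphism [H] identifies $\Delta_{\mathcal O}\subset\nabla_{\mathcal O}$ with the same pair for the sequence in which $\nu_i$ and $\nu_{i+1}$ are interchanged; compare [HY]. This does not change $x$, because $\mu+\rho$ changes by $-\ell\alpha_i$ or by $0$.

Since $q^2\ne1$, these reflections act on $Q$ as in type $A_{n-1}^{(1)}$ for every sequence. They carry $\gamma_0$ either outside $\pm Q_+$, in which case $\xi=0$, or to a simple root. In the second case $\xi$ is computed in rank one. It is zero if there is no arrow. Otherwise it is $(z^m-z^\ell)/(1-z^\ell)$ for an even root and $z/(1+z)$ for an odd root. These series are the rows of $s_{\gamma_0}(1+s_{\gamma_0})^{-1}$.

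At any generic point it follows that
$$\operatorname{ch}\Omega(\mu)+\operatorname{ch}\Omega(\mu')=\operatorname{ch}\Delta(\mu').$$
Now $\Omega(\mu)$ has the irreducible quotient of $\Delta(\mu')$ as a composition factor, and $\Omega(\mu')$ contains the radical of $\Delta(\mu')$. These already exhaust the right side, so $\Omega(\mu)$ is irreducible. ∎

By (3.1), the factors $F_{\gamma_0}$ with $\gamma_0\neq\delta$ are those in Theorem 1.1(i).

### 3.2 Slope subalgebras

In this subsection $B$ may be any connected graded twisted bialgebra that is free of finite rank in each degree over a field or a discrete valuation ring. Call $\gamma$ a *left degree* of $y$ if $r(y)$ has a nonzero component in $B_\gamma\otimes B$.

Let $\psi:Q\to\mathbb R$ be linear. Put $B_>=\bigoplus_{\psi(\gamma)>0}B_\gamma$. Let $B^\psi$ be the span of the $y$ with $\psi(\deg y)=0$ all of whose left degrees satisfy $\psi\le0$. It is a bialgebra for the part $r^\psi$ of $r$ on which both factors have $\psi=0$.

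**Lemma 3.2.** *In degrees with $\psi=0$ we have $B=B^\psi\oplus B_>B$. The projection $\operatorname{pr}^\psi$ onto $B^\psi$ is multiplicative. The series $\operatorname{ch}B^\psi$ is the product of the factors $F_{\gamma_0}$ with $\psi(\gamma_0)=0$. On $B^\psi$, the operator $\operatorname{pr}^\psi J$ is the one defined by (2.2) for $r^\psi$.*

*Proof.* Take a total order on $Q$ compatible with addition. Let $B'$ be spanned by the elements whose greatest left degree is their own degree. Let $B''$ be spanned by those whose greatest left degree is $0$. Both are subalgebras.

Filter $B_\beta$ by the greatest left degree $\gamma$. By coassociativity, the $(\gamma,\beta-\gamma)$ component of $r$ embeds the graded piece in $B'_\gamma\otimes B''_{\beta-\gamma}$. It sends a product $y'y''$ to $y'\otimes y''$. Thus multiplication $B'\otimes B''\to B$ is a filtered isomorphism.

Apply this to orders refining $(\psi,-\operatorname{ht})$ and $(\psi,\operatorname{ht})$ lexicographically. The second factor for the first order is a step of the filtration for the second order. We obtain $B=B^+\otimes B^\psi\otimes B^-$, where $B^\pm$ is a subalgebra whose nonzero degrees satisfy $\pm\psi>0$. The first three assertions follow.

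For $y\in B^\psi$, each term of (2.2) either comes from $r^\psi$ or has $y_{(2)}\in B_>$. This gives the last assertion. ∎

For our $B$ the two summands are orthogonal, and $\omega B^\psi=B^{-\psi}$.

### 3.3 The imaginary wall

Here $q$ is either our root of unity or an indeterminate. Let $\psi$ vanish only on the multiples of $\delta$. Section 4 will show that $\pi=B^\psi$ is a polynomial algebra on spaces $\mathfrak h_k$ of primitive elements of degree $k\delta$. This holds for every such $\psi$ when $q$ is an indeterminate, and for $\psi=\pm\theta$ at the root of unity. That proof does not use the present subsection, and we assume the statement now.

Take a generic point of the wall $\delta$ with $x(\delta)\equiv p$ and uniformizer $u$. Define $G_d$ there as in Subsection 2.1. Put $\mathfrak h'=\bigoplus_{p^k=1}\mathfrak h_k$ and write $\pi=\operatorname{Sym}(\mathfrak h')\otimes\pi''$. Let $\pi^{(d)}=\operatorname{Sym}^d(\mathfrak h')\otimes\pi''$.

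For $q=1$, parts (b) and (c) of the next proposition have analogues in [G].

**Proposition 3.3.**

*(a) $\xi_{\delta,p}=\sum_{p^k=1}\dim\mathfrak h_k\cdot z^k/(1-z^k)$.*

*(b) For $h\in\mathfrak h_k\subset\mathfrak h'$, the element $(1-x(\delta)^k)Jh$ lies in $\Delta_{\mathcal O}$. Its reduction $\zeta(h)$ is a singular vector, and $\operatorname{pr}^\psi\zeta(h)=h$.*

*(c) The map $\operatorname{pr}^\psi$ identifies $\bigoplus_\eta G_d(\mu,\eta)$ with $\operatorname{Sym}^d(\mathfrak h')$ over the residue field. The class of $\zeta(h_1)\cdots\zeta(h_d)$ goes to $h_1\cdots h_d$.*

*(d) For $\mathcal O=S_{(u)}$ and $\psi=\pm\theta$, the lattice $G_d^\pm$ goes to $\operatorname{Sym}^d(\mathfrak h')\otimes\mathbb C[[t]]$.*

*Proof.* Let $C(\mathcal M)$ be the part of $\mathcal M/B_>\mathcal M$ in degrees $\mathbb N\delta$. This functor is right exact, and $C(\Delta)=\pi$. A module whose composition factors all start in degrees $\mathbb N\delta$ is generated in those degrees. For such a module,
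$$\mathcal M/B_+\mathcal M=C(\mathcal M)/\pi_+C(\mathcal M).\tag{3.2}$$

By Lemma 3.2, $\operatorname{pr}^\psi J$ acts on $\pi$ as the algebra map $h\mapsto h/(1-x(\delta)^k)$, $h\in\mathfrak h_k$. So $\operatorname{pr}^\psi\nabla_{\mathcal O}$ contains
$$\pi^\vee=\bigoplus_du^{-d}\pi^{(d)}_{\mathcal O}.$$
Let $\xi^0$ be the series claimed in (a). Let $\mathsf f$ and $\mathsf f''$ be the Hilbert series of $\operatorname{Sym}(\mathfrak h')$ and $\pi''$. The lengths of $\pi^\vee/\pi_{\mathcal O}$ have generating series $\xi^0\mathsf f\,\mathsf f''$.

Let $V$ be the irreducible quotient of $\Delta$ over the residue field. All composition factors of $\Delta$ are shifts of $V$. Let $\mathsf m(z)$ count them, and let $\mathsf c(z)$ be the Hilbert series of $C(V)$. We prove
$$\xi=\xi^0,\qquad \mathsf m=\mathsf f,\qquad \mathsf c=\mathsf f''$$
by induction on the degree $k$, for all $p$ at once.

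The module $C(\Omega)$ maps onto $\operatorname{pr}^\psi\nabla_{\mathcal O}/\pi_{\mathcal O}$. By right exactness,
$$[z^k]\,\xi^0\mathsf f\,\mathsf f''\ \le\ \operatorname{length}C(\Omega)_{k\delta}\ \le\ [z^k]\,\xi\,\mathsf m\,\mathsf c .\tag{3.3}$$
By induction this gives $[z^k]\xi\ge[z^k]\xi^0$ for every $p$. By (3.1) the two sides have the same sum over $p$. Hence equality holds throughout (3.3).

Consequently, in degree $k\delta$ we have $\operatorname{pr}^\psi\nabla_{\mathcal O}=\pi^\vee$ and $C(\Omega)=\pi^\vee/\pi_{\mathcal O}$. Moreover, $C$ is exact there on all subquotients of $\Omega$.

For $d\ge1$, division by $u$ identifies the $d$-th Jantzen submodule with $\ker u\cap u^{d-1}\Omega$. So $C$ takes that submodule to $\bigoplus_{e\ge d}\pi^{(e)}$. The case $d=1$ gives $\mathsf c=\mathsf f''$ and $(\mathsf m-1)\mathsf c=(\mathsf f-1)\mathsf f''$ in degree $k$. This closes the induction and proves (a). Together with (3.2), it also proves the first assertion of (c).

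Let $y\in\operatorname{Sym}^d(\mathfrak h')$. By Lemma 2.1,
$$\langle Jy,y'\rangle=(\omega y,\operatorname{pr}^{-\psi}y').\tag{3.4}$$
The spaces $\pi^{(e)}$ are mutually orthogonal. By the results above for $-\psi$, the element $u^dJy$ pairs integrally with $\nabla_{\mathcal O}$. So it lies in $\Delta_{\mathcal O}$.

For $d=1$, the functional (3.4) modulo $\mathcal O$ is defined on $\Omega$. It vanishes on $B_+\Omega$, by (3.2) for $-\psi$ and because primitive elements are orthogonal to products. Thus $E_iJy\in\Delta_{\mathcal O}$, which proves (b).

A product of vectors $\zeta(h)$ is singular, since $x_{\mu-\delta}=x_\mu$. By exactness of $C$, a singular vector with nonzero image in $\operatorname{gr}^e$ has nonzero image in $C(\operatorname{gr}^e)=\pi^{(e)}$. For $\zeta(h_1)\cdots\zeta(h_d)$ this forces $e=d$, and (c) follows.

For (d), take $\psi=\theta$ and argue at the height one primes $\mathfrak p$ of $S$. The modules $\Delta^+$ and $\Delta$ differ only at $\mathfrak p=(l_\gamma)$ with $\theta(\gamma)<0$, where $\Delta^+_{\mathfrak p}=\nabla_{\mathfrak p}$. There the composition factors of $\nabla_{\mathfrak p}/\Delta_{\mathfrak p}$ start in degrees with $\theta<0$, so $C$ kills them. Hence $\operatorname{pr}^\theta\Delta^+=\pi\otimes S$.

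Symmetrically, $\operatorname{pr}^{-\theta}$ is integral on $\nabla_{\mathfrak p}$ when $\theta(\gamma)>0$. By (3.4), $Jy\in\Delta_{\mathfrak p}$ at those primes. Therefore $u^dJy\in\Delta^+\cap u^d\nabla$. For a monomial $y$, its projection is a unit multiple of $y$. The case $\psi=-\theta$ is the same. ∎

## 4. The imaginary root vectors

In Subsections 4.1 and 4.2, $q$ is an indeterminate, and we write $\mathbf B$ for $B$ over $\mathbb C(q)$. By [Y], $\mathbf B$ has the classical Hilbert series, so $F_\delta=\prod_k(1-z^k)^{1-n}$. Also, $f_i\mapsto E_{i,i+1}$ (matrix units, indices modulo $n$) is a representation of $\mathbf B$.

### 4.1 Gauss decompositions

For $i\le j$, define $y_{ij}\in\mathbf B$ by requiring that it pair to $1$ with the word $f_if_{i+1}\cdots f_{j-1}$ and to $0$ with all other words. Adjoin group-like elements $K_j=K_{j+n}$ whose conjugation action in degree $\beta$ is $\chi(\varepsilon_j,\beta)$. The $n\times n$ matrix
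$$L_{ij}(z)=\sum_{k\geq 0}y_{i,j+kn}K_j\,z^k\qquad(y_{ij}=0\text{ for }i>j)$$
is the usual $L$-operator. Its coproduct is $L_{ij}\mapsto\sum_mL_{im}\otimes L_{mj}$. It satisfies the RTT relation for the Perk–Schultz $R$-matrix [Zh].

On the level-zero module with basis $v_m$ of degree $-\varepsilon_m$, the matrix $L$ acts by that $R$-matrix. Up to parity signs, a scalar series and a rescaling of $z$:

- $L_{jj}$ acts by $q^{-\nu_j}-q^{\nu_j}z$ on $v_j$, and by $1-z$ on the other $v_m$.
- For $m\ne j$, $L_{jm}$ maps $v_j$ to a multiple of $v_m$ and kills the other basis vectors.
- The coefficients for $L_{jm}$ and $L_{mj}$ have product $(q-q^{-1})^2z$.

**Lemma 4.1.** *Take an ordered partition of $\{1,\dots,n\}$. Let $\psi(\delta)=0$, and let $\psi(\varepsilon_j)$ be constant on each part and increase from part to part. Then each diagonal block $L'$ of the block Gauss decomposition of $L$ satisfies the RTT relation. Its entries lie in $\mathbf B^\psi$ with the $K_j$ adjoined, and its coproduct there is the matrix coproduct.*

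*Proof.* Let $I$ be an initial union of parts. Let $\psi_I$ be $0$ on $I$ and $1$ on the complement $I^c$.

The coproduct formula shows that the entries of the submatrix $L_{II}$ have left degrees with $\psi_I\le0$. The terms with $\psi_I=0$ form the matrix coproduct. The same holds for $(L^{-1})_{I^cI^c}$ with the opposite matrix coproduct. Its inverse is the Schur complement of $L_{II}$, which therefore has the matrix coproduct.

Each block $L'$ is an iterated Schur complement inside one of these two matrices, and $\psi$ is a positive combination of the $\psi_I$ on $Q$. This proves the second assertion. The RTT relation passes to principal submatrices and, in opposite form, to inverses. ∎

Let $\prec$ be a total order on $\{1,\dots,n\}$, and let $\psi$ be generic and increasing for it. Write the diagonal Gauss factors as
$$D_j(z)=K_j\exp\sum_{k\ge1}h_{j,k}z^k .$$
By Lemma 4.1 the $h_{j,k}$ are primitive in $\mathbf B^\psi$. The element $h_{j,k}$ depends only on $j$ and its set of predecessors. Also $\operatorname{pr}^\psi L_{jj}=D_j$, since the lower Gauss factor has entries with $\psi>0$.

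**Proposition 4.2.** *The algebra $\mathbf B^\psi$ is polynomial on the spaces $\mathfrak h_k$ spanned by $h_{1,k},\dots,h_{n,k}$. The only linear relation among these elements is*
$$\sum_jc_jh_{j,k}=0,\qquad c_j=(q^{2k\nu_j}-1)\prod_{i\prec j}q^{2k\nu_i}.\tag{4.1}$$

*Proof.* Up to a common series, $K_j^{-1}D_j$ acts on $v_m$ by
$$1-z,\qquad 1-q^{2\nu_j}z,\qquad 1-z-\frac{(q-q^{-1})^2z}{1-z}=\frac{(1-q^2z)(1-q^{-2}z)}{1-z}$$
for $m\succ j$, $m=j$ and $m\prec j$ respectively. So $-kh_{j,k}$ acts on $v_m$ by a common constant plus
$$t_{jm}=0,\qquad q^{2k\nu_j}-1,\qquad (q^k-q^{-k})^2$$
in the three cases.

For any linear relation $(c_j)$, the sum $\sum_jc_jt_{jm}$ must be independent of $m$. The matrix $(t_{jm})$ is triangular and invertible, so this determines $(c_j)$ up to a scalar. The vector in (4.1) gives the constant value $(q^k-q^{-k})^2q^{2k(M-N)}$.

Hence $\dim\mathfrak h_k\ge n-1$. Ordered monomials in independent primitive elements are independent. By Lemma 3.2 and the formula for $F_\delta$, we get $\dim\mathfrak h_k=n-1$, and these elements generate $\mathbf B^\psi$. This algebra is cocommutative and self-dual, hence commutative. ∎

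### 4.2 Changing the order

Work at the generic point of the divisor $x(\delta)=p$, and fix $k$ with $p^k=1$. We drop the index $k$. Put $X_j=x(\varepsilon_j-\varepsilon_1)^g$, and define $A_j^\pm$ and $P_0$ as in (1.3). Put
$$P_j^\prec=\prod_{i\prec j}A_i^-\prod_{i\succ j}A_i^+ .$$
These polynomials form a basis of the space $\mathrm{Pol}$ of polynomials of degree less than $n$. Since $q^{2k\nu_j}A_j^--A_j^+=q^{2k\nu_j}-1$, a telescoping sum gives $\sum_jc_jP_j^\prec=P_0$. By Propositions 3.3 and 4.2, there is an isomorphism
$$\Phi_\prec:\mathrm{Pol}/P_0\longrightarrow G_1(\mu,k\delta),\qquad P_j^\prec\longmapsto\zeta(h_j).$$

**Proposition 4.3.** *The map $\Phi_\prec$ does not depend on the order.*

*Proof.* Let $\prec'$ be obtained from $\prec$ by interchanging adjacent elements $a\prec b$. Primes will refer to $\prec'$. For $m\ne a,b$ we have $h_m=h'_m$ and $P_m=P'_m$. So the two maps agree on the hyperplane spanned by these $P_m$.

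*Case $\nu_a=-\nu_b$.* Let $\psi_0$ correspond to the partition in which $\{a,b\}$ is the only part with two elements. Its $2\times2$ block is an $L$-operator for $U_q(\widehat{\mathfrak{gl}}(1|1))$.

The off-diagonal Gauss factors of this block have odd coefficients $y_i$ and $y_i^*$, $i\ge0$. Their degrees are $\gamma+i\delta$ and $\delta-\gamma+i\delta$, where $\gamma\equiv\varepsilon_a-\varepsilon_b$ modulo $\delta$. The known relations and coproducts for this algebra [Z2] have the form
$$y_iy_j^*+y_j^*y_i=\phi_{i+j+1},\qquad r^{\psi_0}(y_i)=y_i\otimes1+1\otimes y_i+c'\sum_{j<i}y_j\otimes\phi_{i-j},$$
$$r^{\psi_0}(h_a)=h_a\otimes1+1\otimes h_a+c''\sum_{i=0}^{k-1}y_i\otimes y^*_{k-1-i}.$$
Here $c'$ and $c''$ are constants, and the $\phi_j$ are central in the algebra generated by the block.

Put $\kappa_i=\kappa(\gamma+i\delta)=x(\gamma)p^i$. By Lemma 3.2 and (2.2),
$$\operatorname{pr}^{\psi_0}\zeta(h_a)\equiv h_a-c''\sum_{i=0}^{k-1}\frac{\kappa_i}{1-\kappa_i}\,y^*_{k-1-i}y_i$$
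modulo terms $y^*\phi\,y$. The projection for $\prec'$ factors through $\operatorname{pr}^{\psi_0}$. It sends each $y^*_{k-1-i}y_i$ to $\phi_k$, and it sends the omitted terms to decomposable elements. With $Y=X_a/X_b$ we have
$$\sum_{i=0}^{k-1}\frac{\kappa_i}{1-\kappa_i}=\frac{kY}{1-Y}.$$

Hence the change of coordinates on $G_1$ from $\prec$ to $\prec'$ has the form $(\varrho-Y\varrho_\infty)/(1-Y)$. Here $\varrho$ and $\varrho_\infty$ are constant linear maps, and $\varrho$ is the linear part of the projection for $\prec'$. The inverse change has the same form in $Y^{-1}$. Letting $Y\to\infty$ shows that $\varrho_\infty^{-1}$ is the linear part of the projection for $\prec$.

In the block, $D_a$ and $D'_b$ are the two diagonal entries. So $\varrho(h_a)=h_a'$ and $\varrho_\infty(h_b)=h_b'$. Put $e=q^{-2k\nu_a}$. The two relations (4.1) give $h_a-h_b=e(h'_a-h'_b)$, and this element is a combination of the other $h_m$. Therefore, in $G_1$,
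$$(1-Y)\,\zeta(h_a)=(1-eY)\,\zeta(h_a')-Y(1-e)\,\zeta(h_b').$$
A direct check gives
$$(1-Y)A_b^+=(1-eY)A_b^--Y(1-e)A_a^+ ,$$
which is the same relation among $P_a,P_a',P_b'$. Thus $\Phi_\prec=\Phi_{\prec'}$.

*Case $\nu_a=\nu_b$.* Both parities occur. Choose an index $c$ of the other parity such that all indices between $c$ and the pair have the parity of $a$. By the first case we may move $c$ to just before the pair, or to just after it, without changing either map. So $\Phi_\prec$ and $\Phi_{\prec'}$ agree on two hyperplanes of $\mathrm{Pol}/P_0$.

If these hyperplanes coincided, the polynomials
$$A_a^+A_b^+,\qquad A_a^-A_b^-,\qquad q^{2k\nu_a}A_a^-A_b^-A_c^--A_a^+A_b^+A_c^+$$
would be linearly dependent. This is impossible, because the first two are coprime quadratics. ∎

### 4.3 Specialization and proof of Theorem 1.1

Let $\mathcal A$ be the local ring of $\mathbb C[q]$ at our root of unity. Let $\mathbf B_{\mathcal A}$ be the $\mathcal A$-algebra generated by the $f_i$. Then $B$ is the reduction of $\mathbf B_{\mathcal A}$ modulo the radical of its form. By Lemma 3.2, $B^\psi$ is obtained from $\mathbf B_{\mathcal A}^\psi$ in the same way.

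The functionals $\psi=\theta$ and $\psi=-\theta$ correspond to the standard order and its opposite. For either of them put $H_{j,k}=h_{j,k}-h_{j+1,k}$.

**Lemma 4.4.** *For $\psi=\pm\theta$, the algebra $B^\psi$ is polynomial on the images of the $H_{j,k}$. If $\ell\mid k$, then $\mathfrak h_k=0$. Otherwise $\mathfrak h_k$ is the hyperplane of vectors with sum zero in $\mathbb C^n$, taken modulo $(c_j)$ when that vector has sum zero. Thus $\dim\mathfrak h_k=m_k$.*

*Proof.* By the Gauss decomposition theorem [Zh, XLZ], $H_{j,k}$ is a unit of $\mathcal A$ times the Drinfeld generator $h^j_k$ at level zero. The Drinfeld generators are built from the Chevalley generators by $q$-brackets and logarithms [Y]. Since $n\ge3$, modes can be shifted using an adjacent node. The only denominators are then integers and $q-q^{-1}$, so $H_{j,k}\in\mathbf B_{\mathcal A}$.

Conversely, the Chevalley generators are $q$-brackets of Drinfeld generators [KSU, (1.20)–(1.23)]. The relations [KSU, (1.11)–(1.14)] that put a monomial in triangular form have coefficients in $\mathcal A$. Hence the projection onto the Cartan part of the Drinfeld triangular decomposition [Z1] has coefficients in $\mathcal A$ on $\mathbf B_{\mathcal A}$.

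In degrees $\mathbb N\delta$ this projection fixes $\mathbf B^\psi$ and kills $\mathbf B_>\mathbf B$, so it equals $\operatorname{pr}^\psi$. Therefore $\mathbf B^\psi_{\mathcal A}=\mathcal A[H_{j,k}]$.

Next, $(H_{i,k},h_{j,k})=(H_{i,k},y_{j,j+kn})$, because $\operatorname{pr}^\psi L_{jj}=D_j$. This is the $j$-th eigenvalue of $H_{i,k}$ in the representation $f_i\mapsto E_{i,i+1}$. By [KSU, (1.26), (1.27)], it is a unit times $q^k-q^{-k}$ for $j=i,i+1$, and zero otherwise.

After specialization this matrix vanishes if $\ell\mid k$. Otherwise it has rank $n-1$, with kernel spanned by $(c_j)$. Finally $\sum_jc_j=q^{2k(M-N)}-1$. ∎

*Proof of Theorem 1.1.* Part (i) follows from Proposition 3.1 and Lemmas 3.2 and 4.4.

Consider the imaginary wall. For generic $q$, the element $(1-x(\delta)^k)JH_{j,k}$ has coefficients in $\mathcal A[x(\alpha_i)^{\pm1}]$ localized at the $1-\kappa(\gamma)$. By Proposition 3.3(b) it has no pole along $x(\delta)=p$. The remaining denominators do not vanish at our point over $\mathbb K$.

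So the change of coordinates found in Proposition 4.3 specializes to that point. By Proposition 3.3(d) and Lemma 4.4, the pair $(G_1^+,G_1^-)$ in degree $k\delta$ is isomorphic to $(\mathcal P_k^+,\mathcal P_k^-)$, up to rescaling $t$. By Proposition 3.3(c),(d), the pair $(G_d^+,G_d^-)$ is the $d$-th symmetric power of $(G_1^+,G_1^-)$. The rows of $Z^\pm(\delta)$ are therefore
$$\prod_{p^k=1}\prod_i(1-v^{a_{k,i}\pm1}z^k)^{-1},$$
and $Z^+(\delta)Z^-(\delta)^{-1}=R_\delta$.

By Proposition 3.1, every other nontrivial wall is a real root $\gamma$. Its factor has the form (1.2), where $b(\mu,\mu')$ is the single exponent of $G_1$. It remains to show that these integers are given by (1.1).

By Proposition 2.2, the product $R$ of the wall factors satisfies $R(v)R(v^{-1})=1$. So $\log R$ is odd in $\epsilon=\log v$. For each wall $\gamma$, including $\delta$, write
$$\log R_\gamma=2\epsilon\,\Xi_\gamma+\epsilon^2\Theta_\gamma+O(\epsilon^3).$$
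By (1.2) and (1.4), $\sum_\gamma\Xi_\gamma=\Xi$, whatever the exponents are. The Campbell–Hausdorff formula gives
$$\sum_\gamma\Theta_\gamma+2\sum_{\sigma(\gamma)<\sigma(\gamma')}[\Xi_\gamma,\Xi_{\gamma'}]=0 .$$
At an arrow $\mu\to\mu'$, the entry of $\log R_\gamma$ is $(v-v^{-1})v^{b}$. So the entry of the first sum is $2b$, and (1.1) follows.

Thus the Jantzen matrix satisfies $D(v)=R(v)D(v^{-1})$. This equation determines $D_{\mu\mu'}(v)-D_{\mu\mu'}(v^{-1})$ by induction on $\mu-\mu'$, which proves uniqueness. ∎

### 4.4 The $U_q(\widehat{\mathfrak{sl}}(2|1))$ case

We illustrate the formula on the level-one module $V(\Lambda_0)$ at $q=\sqrt{-1}$, where $p=1$. Take $\beta_0=\delta$, and let $\theta$ have the values $3,-1,-2$ on $\alpha_0,\alpha_1,\alpha_2$.

For $i=1,2$ put $\mu_i=\Lambda_0-\alpha_i$ and $\mu_i'=\mu_i-\alpha_0$. The relevant arrows are:

| arrow | $b$ |
|---|---|
| $\Lambda_0\to\mu_i$, $\ \mu_i\to\mu_i'$, $\ \mu_i'\to\Lambda_0-\delta$ | $0$ |
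| $\Lambda_0\to\mu_i'$ | $-1$ |
| $\mu_i\to\Lambda_0-\delta$ | $1$ |

Both lattices $\mathcal P_1^\pm$ are spanned by $tw$ and $tw^2$, so the exponents are $0,0$. The recursion gives
$$D_{\Lambda_0,\mu_i}=v,\qquad D_{\Lambda_0,\mu'_i}=v^2,\qquad D_{\Lambda_0,\Lambda_0-\delta}=2v^3 .$$

In weight $\Lambda_0-\delta$, the modules $\Delta(\Lambda_0)$, $V(\mu_i)$ and $V(\mu_i')$ have dimensions $6$, $1$ and $0$. Hence $V(\Lambda_0)$ has dimension $6-2-2=2$ there. This agrees with a direct computation: the weight space is spanned by $f_1f_2f_0v_{\Lambda_0}$ and $f_2f_1f_0v_{\Lambda_0}$, and their Gram matrix is nonsingular.
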